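\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem*{restated}{Theorem 1.2}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sn}{\operatorname{sn}}

\title{Treewidth and Separation Number:\\ An Elementary Proof of the Optimal Linear Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen recently proved that the treewidth and the separation number of a nonempty graph $G$ satisfy $\tw(G)\le 4\sn(G)-2$, and that the coefficient $4$ cannot be lowered. The proof of the upper bound relies on bramble duality and integral network flows. We obtain the same bound by a short induction that builds the tree decomposition directly. Its only tool is the submodularity of neighborhood size. We also shorten the verification of Chen's extremal examples.
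\end{abstract}

\section{Introduction}

We consider only finite simple graphs. Two sets $A,B$ with union $V(G)$ form a \emph{separation} $(A,B)$ of a graph $G$ if each edge has both ends in $A$ or both ends in $B$. Its \emph{order} is $|A\cap B|$, and it is \emph{balanced} if neither $A\setminus B$ nor $B\setminus A$ has more than $\frac23|V(G)|$ vertices. The least $a$ for which all subgraphs of $G$ admit balanced separations of order at most $a$ is the \emph{separation number} $\sn(G)$.

Robertson and Seymour~\cite{RS86} showed that $\sn(G)\le\tw(G)+1$, where $\tw(G)$ is the treewidth of $G$. They also gave a simple recursion that produces a tree decomposition of width less than $4a$, provided that any prescribed set of vertices can be split in a balanced way by a separation of order at most $a$. The separation number lets us balance only the whole vertex set of a subgraph, so their recursion does not apply to it. The first linear bound in terms of $\sn(G)$ was found by a different method.

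\begin{theorem}[Dvo\v{r}\'ak--Norin~\cite{DN19}]\label{thm:DN}
If $G$ is a nonempty graph, then $\tw(G)\le15\sn(G)$.
\end{theorem}

That proof combines the bramble duality theorem of Seymour and Thomas~\cite{ST93} with network flows. Houdrouge, Miraftab and Morin~\cite{HMM25} replaced both tools by Menger's theorem, at the cost of raising the coefficient to $7915/139\approx56.9$. Chen~\cite{Chen26} kept brambles and flows, and determined the best coefficient.

\begin{theorem}[Chen~\cite{Chen26}]\label{thm:upper}
If $G$ is a nonempty graph, then $\tw(G)\le4\sn(G)-2$.
\end{theorem}

\begin{theorem}[Chen~\cite{Chen26}]\label{thm:lower}
For each integer $k\ge2$, some graph has treewidth $4k$ and separation number $k+1$.
\end{theorem}

In Sections~\ref{sec:prelim} and~\ref{sec:upper} we prove Theorem~\ref{thm:upper} from the definitions, with no brambles, havens, flows or Menger's theorem. We keep Chen's potential $|R|+j|N(R)|$ for a vertex set $R$, and call $R$ closed if no superset has smaller potential. Two steps are new. First, the subgraph to be separated is obtained by adding one vertex at a time, which replaces the flows (Lemma~\ref{lem:pad}). Second, by minimizing the order of the separation, we split a closed set into two sets that are \emph{both closed again} (Lemma~\ref{lem:split}). We can therefore recurse on both, as Robertson and Seymour do, and no haven is needed to choose a side.

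Section~\ref{sec:lower} gives a shorter version of Chen's proof of Theorem~\ref{thm:lower}, and Section~\ref{sec:ack} lists the ideas that we have borrowed. We do not address the conjecture in~\cite{Chen26} on the additive constant.

\section{Preliminaries}\label{sec:prelim}

A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree, so that the two ends of each edge share a bag and the nodes whose bags contain any given vertex form a nonempty subtree. Thus $\tw(G)\le b-1$ means that $G$ has a tree decomposition whose bags have at most $b$ vertices.

For a graph $H$ and $X\subseteq V(H)$, let $N_H(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N_H[X]:=X\cup N_H(X)$. Throughout, $j$ is a positive integer, and
\[
f_j^H(X):=|X|+j|N_H(X)|=j|N_H[X]|-(j-1)|X|.
\]
Since $N_H[X\cup Y]=N_H[X]\cup N_H[Y]$ and $N_H[X\cap Y]\subseteq N_H[X]\cap N_H[Y]$, the second expression shows that $f_j^H$ is submodular:
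\begin{equation}\label{eq:submod}
f_j^H(X\cap Y)+f_j^H(X\cup Y)\le f_j^H(X)+f_j^H(Y).
\end{equation}
A set $R\subseteq V(H)$ is \emph{$j$-closed in $H$} if $f_j^H(D)\ge f_j^H(R)$ whenever $R\subseteq D\subseteq V(H)$.

\begin{lemma}\label{lem:closed}
Let $R$ be $j$-closed in $H$.
\begin{enumerate}
\item[(1)] For every $D\subseteq V(H)$, we have $f_j^H(D\cap R)\le f_j^H(D)$.
\item[(2)] If $j\ge2$, then $R$ is $(j-1)$-closed in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from submodularity and $f_j^H(D\cup R)\ge f_j^H(R)$. Part (2) follows from the identity $jf_{j-1}^H(D)=(j-1)f_j^H(D)+|D|$.
\end{proof}

The next lemma realizes the potential of a closed set as the number of vertices of a subgraph.

\begin{lemma}\label{lem:pad}
If $R$ is $j$-closed in $G$, then $G$ has an induced subgraph $H$ containing $N_G[R]$ such that $|V(H)|=f_j^G(R)$ and $R$ is $j$-closed in $H$.
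\end{lemma}

\begin{proof}
Call an induced subgraph $H$ containing $N_G[R]$ \emph{good} if
\[
f_j^H(D)\ge|V(H)|\qquad\text{whenever }R\subseteq D\subseteq V(H).
\]
The subgraph induced by $N_G[R]$ is good, because in it $N_H[D]=V(H)$ for all such $D$. Choose a good $H$ with $n:=|V(H)|$ maximum. Call $D$ \emph{tight} if $R\subseteq D\subseteq V(H)$ and $f_j^H(D)=n$. The set $V(H)$ is tight. If $D$ and $D'$ are tight, then so is $D\cap D'$, since \eqref{eq:submod} gives $n\le f_j^H(D\cap D')\le2n-f_j^H(D\cup D')\le n$. Hence the intersection $T$ of all tight sets is tight.

Suppose that some $v\in V(G)\setminus V(H)$ has a neighbor in $T$, and set $H':=G[V(H)\cup\{v\}]$. Let $R\subseteq D\subseteq V(H')$ and $D_0:=D\setminus\{v\}$. Since $N_H(D_0)\subseteq N_{H'}(D)$, we have
\[
f_j^{H'}(D)\ge f_j^H(D_0)\ge n.
\]
If $D_0$ is not tight, the second inequality is strict. If $D_0$ is tight, then $T\subseteq D$, so $v$ lies in $D$ or in $N_{H'}(D)$, and the first inequality is strict. As $j$ is an integer, $f_j^{H'}(D)\ge n+1$ in both cases. So $H'$ is good, contrary to the choice of $H$.

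Thus $N_G(T)=N_H(T)$. Since $R\subseteq T$ and $R$ is $j$-closed in $G$,
\[
n=f_j^H(T)=f_j^G(T)\ge f_j^G(R)=f_j^H(R)\ge n.
\]
Equality holds throughout, and the goodness of $H$ now says that $R$ is $j$-closed in $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Fix a nonempty graph $G$ and put $a:=\sn(G)$. A single vertex has no balanced separation of order $0$, so $a\ge1$. When no graph is named, $N$, $f_j$ and ``$j$-closed'' refer to $G$.

\begin{lemma}\label{lem:split}
Every $j$-closed set $R$ can be partitioned into three possibly empty sets $R_1,S,R_2$ such that $|S|\le a$, no edge joins $R_1$ to $R_2$, and each $R_i$ is $j$-closed and satisfies
\[
f_j(R_i)\le\tfrac23f_j(R)+ja.
\]
\end{lemma}

\begin{proof}
Take $H$ from Lemma~\ref{lem:pad} and put $b:=\frac23|V(H)|+ja=\frac23f_j(R)+ja$. Consider the separations $(A_1,A_2)$ of $H$ such that
\begin{equation}\label{eq:light}
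|A_i|+(j-1)|A_1\cap A_2|\le b\qquad\text{for }i=1,2.
\end{equation}
The left side equals $|A_i\setminus A_{3-i}|+j|A_1\cap A_2|$, so a balanced separation of order at most $a$ qualifies. Choose $(A_1,A_2)$ of minimum order subject to \eqref{eq:light}, and set $Z:=A_1\cap A_2$ and $X_i:=A_i\setminus Z$. Then $|Z|\le a$, and $N_H(X_i)\subseteq Z$ gives
\begin{equation}\label{eq:side}
f_j^H(X_i)\le|X_i|+j|Z|\le b.
\end{equation}

\begin{claim}\label{clm:sides}
Both $X_1$ and $X_2$ are $j$-closed in $H$.
\end{claim}

\begin{proof}
By symmetry, suppose that $X_1\subseteq D\subseteq V(H)$ and $f_j^H(D)<f_j^H(X_1)$. Then $|N_H(D)|<|Z|$ by \eqref{eq:side}, so the separation $(N_H[D],V(H)\setminus D)$ has smaller order than $(A_1,A_2)$. It satisfies \eqref{eq:light} for $i=1$, where the left side is $f_j^H(D)<b$. It satisfies \eqref{eq:light} for $i=2$, because $V(H)\setminus D\subseteq A_2$ and the order has dropped. This contradicts the choice of $(A_1,A_2)$.
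\end{proof}

Set $R_i:=R\cap X_i$ and $S:=R\cap Z$. Then $|S|\le a$. Since $H$ is induced and contains $N[R]$, no edge of $G$ joins $R_1$ to $R_2$, and $f_j$ agrees with $f_j^H$ on subsets of $R$. Lemma~\ref{lem:closed}(1), applied to $R$ in $H$, gives
\[
f_j(R_i)=f_j^H(X_i\cap R)\le f_j^H(X_i)\le b.
\]
Finally, let $R_i\subseteq D\subseteq V(G)$. Applying Lemma~\ref{lem:closed}(1) to $R$ in $G$, and then to $X_i$ in $H$ as Claim~\ref{clm:sides} allows, we obtain
\[
f_j(D)\ge f_j(D\cap R)=f_j^H(D\cap R)\ge f_j^H(D\cap R\cap X_i)=f_j(R_i).
\]
Hence $R_i$ is $j$-closed.
\end{proof}

Define the \emph{excess} of a set $R$ by
\[
e_j(R):=f_j(R)-3ja=|R|+j\bigl(|N(R)|-3a\bigr).
\]
The inequality in Lemma~\ref{lem:split} then reads $e_j(R_i)\le\frac23e_j(R)$. Our recursion splits $R$ when its excess is positive and lowers $j$ otherwise. The parameter $r$ below counts the splits made since $j$ last changed.

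\begin{lemma}\label{lem:induction}
Let $R$ be $j$-closed, and suppose that some integer $r\ge0$ satisfies
\begin{equation}\label{eq:inv}
|N(R)|+\left(\tfrac32\right)^re_j(R)\le(r+3)a.
\end{equation}
Then $G[N[R]]$ has a tree decomposition in which every bag has fewer than $4a$ vertices and some bag contains $N(R)$.
\end{lemma}

\begin{proof}
We use induction on $j+f_j(R)$. If $|N[R]|<4a$, one bag suffices. So assume that $|N[R]|\ge4a$, that is, $e_1(R)\ge a$.

Suppose first that $e_j(R)\le0$. Then $j\ge2$, and $R$ is $(j-1)$-closed by Lemma~\ref{lem:closed}(2). Moreover,
\[
|N(R)|+e_{j-1}(R)=e_j(R)+3a\le3a,
\]
which is \eqref{eq:inv} with $j-1$ and $0$ in place of $j$ and $r$. As $f_{j-1}(R)\le f_j(R)$, induction gives the result.

Now suppose that $e_j(R)>0$, and take $R_1,S,R_2$ from Lemma~\ref{lem:split}. Put $B:=N(R)\cup S$. For $i=1,2$, we have $N(R_i)\subseteq B$ and $e_j(R_i)\le\frac23e_j(R)<e_j(R)$. Hence $f_j(R_i)<f_j(R)$ and
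\[
|N(R_i)|+\left(\tfrac32\right)^{r+1}e_j(R_i)\le|N(R)|+a+\left(\tfrac32\right)^re_j(R)\le(r+4)a.
\]
So induction, with $r+1$ in place of $r$, gives a tree decomposition of each $G[N[R_i]]$ with bags of size less than $4a$, one of which contains $N(R_i)$. Join these two bags to a new bag $B$. The sets $R_1,B,R_2$ partition $N[R]$, every edge meeting $R_i$ lies within $N[R_i]$, and $N[R_i]\setminus R_i=N(R_i)\subseteq B$. We have therefore obtained a tree decomposition of $G[N[R]]$, and $N(R)\subseteq B$.

It remains to check that $|B|<4a$. If not, then $|N(R)|\ge3a$, so $e_j(R)\ge e_1(R)\ge a$, and \eqref{eq:inv} yields $(3/2)^r\le r$. This is false for $r=0,1,2$, and from $r=2$ onward the left side grows by more than $1$ at each step. Hence $|B|<4a$.
\end{proof}

The upper bound follows by starting the recursion at the whole vertex set.

\begin{restated}
If $G$ is a nonempty graph, then $\tw(G)\le4\sn(G)-2$.
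\end{restated}

\begin{proof}
Let $R:=V(G)$ and $j:=|V(G)|$. Then $R$ is $j$-closed, $N(R)=\emptyset$ and $e_j(R)=j(1-3a)<0$, so \eqref{eq:inv} holds with $r=0$. By Lemma~\ref{lem:induction}, $G$ has a tree decomposition whose bags have at most $4a-1$ vertices.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The construction and the choice of cuts below are those of \cite[Section~4]{Chen26}, up to the path lengths. We only shorten the verification, mainly by avoiding the reduction to connected subgraphs. Following~\cite{Chen26}, call a vertex set $S$ of an $n$-vertex graph $H$ a \emph{balanced cut} if no component of $H-S$ has more than $2n/3$ vertices.

\begin{lemma}\label{lem:cut}
If $S$ is a balanced cut of $H$, then $H$ has a balanced separation of order $|S|$.
\end{lemma}

\begin{proof}
Partition $H-S$ into its components. While there are at least three parts, merge the two smallest, which together have at most $2n/3$ vertices. We end with two parts, possibly empty, and add $S$ to each.
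\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $t:=4k+1$ and $L:=9kt^2$. Take the complete graph on the \emph{branch vertices} $1,\dots,t$, and replace each edge $uv$ with $u<v$ by a path with $L^u$ internal vertices, called a \emph{link of rank $u$}. Subdivision preserves treewidth, so the resulting graph $G_k$ has treewidth $4k$, and Theorem~\ref{thm:upper} gives $\sn(G_k)\ge k+1$. By Lemma~\ref{lem:cut}, it remains to find a balanced cut of size at most $k+1$ in each subgraph $H$ of $G_k$ with $n\ge1$ vertices.

Let $i\ge0$ be the integer with $L^i\le n<L^{i+1}$. Links of rank greater than $i$ have more than $n$ vertices, so
\begin{itemize}
\item[(a)] no link with both ends greater than $i$ is contained in $H$.
\end{itemize}

Suppose first that $i\le k+1$, and delete from $H$ the at most $k$ branch vertices smaller than $i$. Every cycle contains a link not incident with $i$, so what remains is a forest by (a). Deleting at most one more vertex, a centroid of a largest tree, leaves components with at most $n/2$ vertices each. This gives the required cut.

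Now suppose that $i\ge k+2$. Let $X$ be the set of vertices of $H$ that are branch vertices smaller than $i$ or internal vertices of links of rank smaller than $i$. Then $|X|\le t^2L^{i-1}\le n/(9k)$. By (a), no component of $H-(X\cup\{i\})$ has two branch vertices. At most $t-(k+2)=3k-1$ of these components have one. Among those, discard the $k$ largest (all of them, if there are fewer), and let $Y$ be the set of vertices of the others. Then
\[
|X\cup Y|\le\frac{n}{9k}+\frac{2k-1}{3k-1}\,n=\frac{n}{9k}+\frac{2n}3-\frac{n}{9k-3}<\frac{2n}3.
\]

Let $S$ be the set of branch vertices of $H$ outside $X\cup Y$. Each of them is $i$ or lies in a discarded component, so $|S|\le k+1$. The set $N_H(X)$ consists of branch vertices and $N_H(Y)\subseteq X\cup\{i\}$, so $N_H(X\cup Y)\subseteq S$. Hence each component of $H-S$ either lies within $X\cup Y$ or is a path in the interior of a link. Thus $S$ is a balanced cut unless one of these paths has more than $2n/3$ vertices. In that case, take a subpath $Q$ of it with $\lceil n/3\rceil$ vertices. When only the ends of $Q$ are deleted from $H$, each component is the interior of $Q$ or is disjoint from $Q$. So these ends form a balanced cut of size at most $2\le k+1$.
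\end{proof}

\section{Acknowledgments}\label{sec:ack}

The closest earlier work is Chen's~\cite{Chen26}. From it we take the potential, the use of a subgraph whose number of vertices equals the potential, the contraction of the excess by the factor $2/3$, and the passage from $j$ to $j-1$. In particular, Lemma~\ref{lem:pad} replaces Lemma~2.3 and Claim~3.1 of~\cite{Chen26}, the inequality in Lemma~\ref{lem:split} corresponds to Lemma~3.3 there, and the invariant \eqref{eq:inv} condenses the final computation of Section~3 there.

The idea of enlarging a set by vertices beyond its boundary before separating it is due to Dvo\v{r}\'ak and Norin~\cite{DN19}. Houdrouge, Miraftab and Morin~\cite{HMM25} grow such a subgraph in layers and use it in a recursive construction. The way we assemble the bags comes from~\cite{RS86}. Intersecting tight sets is a standard use of submodularity, and choosing a separation of minimum order is familiar from arguments such as those of Bellenbaum and Diestel~\cite{BD02}. Closed sets are the analogue, for $f_j$, of Hrushovski's self-sufficient sets~\cite{Hru93}.

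\medskip
\noindent\textbf{Disclosure of AI use.} This note, including its proofs, was produced by an AI system.

\end{document}
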